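\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\kb}[1]{|#1\rangle\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\opC}{\mathbb{C}}
\newcommand{\pX}{\mathsf{X}}
\newcommand{\pY}{\mathsf{Y}}
\newcommand{\pZ}{\mathsf{Z}}

\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Entanglement-Assisted Communication over Quantum Multiple-Access Channels Requires Regularization}
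\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Classical communication over a quantum multiple-access channel is studied when every sender shares unlimited entanglement with the receiver. Hsieh, Devetak, and Winter (2008) expressed the capacity region by a regularized formula. Regularization is unnecessary for a single sender and for the sum rate, and it has remained open whether the same holds for the whole region. We answer this in the negative. For every $k$ and $\varepsilon>0$, there is a two-sender measurement channel for which the $k$-letter formula allows one sender at most $\varepsilon$ bits per use, although she can transmit $1/\varepsilon$. For a qubit channel with a random phase parameter, we determine her capacity to leading order in the weak-signal limit, and show that the $k$-letter formula misses a fraction $\Theta(k^{-1/2})$ of it. In the other direction, the capacity of a sender is at most the square root of her single-letter rate, up to logarithmic factors, and this exponent is optimal. Finally, we give one three-sender channel for which no finite number of letters yields the capacity region.
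\end{abstract}

\begin{IEEEkeywords}
Quantum communication, multiple-access channel, entanglement assistance, superadditivity, parameter estimation, quantum metrology.
\end{IEEEkeywords}

\section{Introduction}
The multiple-access channel (MAC) describes independent senders who address a common receiver. It is one of the few network models that are completely solved in classical information theory. Ahlswede \cite{Ahlswede} and Liao \cite{Liao} characterized its capacity region by a single-letter formula, that is, by an optimization over one use of the channel. Winter \cite{WinterMAC} extended this result to classical inputs and a quantum output.

With quantum inputs, the single-letter formula fails even for one sender \cite{Hastings}, and the gap can be arbitrarily large \cite{Wang}. Entanglement assistance removes this difficulty. Bennett, Shor, Smolin, and Thapliyal \cite{BSST} showed that if the sender and the receiver share unlimited entanglement, then the capacity is the maximal quantum mutual information of one channel use.

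It is natural to expect these two single-letter theorems to combine. Hsieh, Devetak, and Winter (HDW) \cite{HDW} determined the capacity region of the quantum MAC when each sender is entangled with the receiver. Their formula has the same form as the classical one, but it is regularized over arbitrarily many uses. They could remove the regularization for the sum rate and for a particular dephasing channel. Later work treated simultaneous decoding \cite{XuWilde}, more senders, and bosonic channels \cite{Shi,ShenBloch}. To our knowledge, it has not been decided whether the regularization is ever needed.

In this paper, we show that it is needed. Our first example resembles Pereg's model of communication with parameter estimation \cite{Pereg}. There, a quantum channel depends on a classical random parameter, and the receiver estimates the parameter sequence from an input that may be entangled across the uses. A block code thereby serves as a metrological probe. In our example, the roles are divided between two senders. The first, Alice, has a weak influence on the parameter. The second, Charlie, supplies the probe. The receiver, Bob, decodes Alice's message by estimating the sum of the parameters over a block. An entangled probe measures this sum far more precisely than independent probes do, even when Bob holds their purifications.

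We obtain four results.
\begin{enumerate}
\item For a qubit channel with a random phase, Alice's capacity in the weak-signal limit is the same as if Bob observed the parameter itself. The $k$-letter formula falls short by a fraction $\Theta(k^{-1/2})$ (Theorem~\ref{theo:phase}).
\item No fixed number of letters approximates the capacity region of two-sender channels within any additive or multiplicative constant (Theorem~\ref{theo:gap} and Corollary~\ref{coro:gap}).
\item For every two-sender channel, Alice's capacity is at most the square root of her single-letter rate, up to logarithmic factors. The exponent cannot be improved (Theorem~\ref{theo:sqrt}).
\item There is a fixed three-sender channel whose capacity region is strictly larger than its $k$-letter region for every $k$ (Theorem~\ref{theo:fixed}).
\end{enumerate}
The first two results hold for channels with a classical output, and the codes that beat the assisted formula consume no assistance.

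Section~\ref{sec:def} describes the model. Section~\ref{sec:related} recalls the HDW theorem and the earlier work that we build on. The results are stated in Section~\ref{sec:main} and discussed in Section~\ref{sec:summary}. The appendices contain the proofs.

\section{Definitions}
\label{sec:def}
\subsection{Notation, States, and Information Measures}
All Hilbert spaces are finite dimensional, and $|B|$ is the dimension of a system $B$. Logarithms are to base $2$. We write $x^k=(x_1,\ldots,x_k)$, and $\psi=\kb{\psi}$ for a pure state. The Pauli operators are $\pX,\pY,\pZ$, and a subscript indicates the qubit on which they act. Identity operators and identity channels on other systems are omitted. The trace norm and the Hilbert--Schmidt norm are $\norm{\cdot}_1$ and $\norm{\cdot}_2$.

We use $H(\rho)=-\Tr(\rho\log\rho)$ and $D(\rho\|\sigma)=\Tr[\rho(\log\rho-\log\sigma)]$, with the usual conditional entropy $H(A|B)$ and mutual informations $I(A;B)$ and $I(A;B|C)$. The binary entropy function is $h$, and $g(\delta)=(1+\delta)\log(1+\delta)-\delta\log\delta$.

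\subsection{Quantum Multiple-Access Channels}
A quantum MAC with $\ell$ senders is a completely positive trace-preserving map $\cN_{A_1\cdots A_\ell\to B}$. Sender $j$ controls $A_j$, and $n$ uses are described by $\cN^{\otimes n}$. We take $\ell=2$ unless stated otherwise, with Alice controlling $A_1$ and Charlie controlling $A_2$.

\begin{definition}
A MAC is a \emph{measurement channel} if its output is classical. It is \emph{classically controlled} if it measures $A_1$ in a fixed basis and, given the outcome $x$, applies a channel $\cN^{(x)}_{A_2\to B}$:
\begin{align}
\cN(\rho_{A_1}\otimes\sigma_{A_2})=\sum_x \bra{x}\rho\ket{x}\,\cN^{(x)}(\sigma)\,.
\end{align}
In this case, we write $\cN^{(x^k)}=\cN^{(x_1)}\otimes\cdots\otimes\cN^{(x_k)}$.
\end{definition}

\subsection{Coding}
\begin{definition}
An entanglement-assisted code of length $n$ and rates $(R_1,\ldots,R_\ell)$ has three components: a product $\bigotimes_j\Psi_{T_jT_j'}$ of pure states, where sender $j$ holds $T_j$ and Bob holds $T_j'$; an encoding channel from $T_j$ to $A_j^n$ for each of the $\lceil 2^{nR_j}\rceil$ messages of sender $j$; and a decoding measurement on $B^nT_1'\cdots T_\ell'$. The messages are independent and uniform. A rate tuple is achievable if there are such codes whose probability of error vanishes as $n\to\infty$. The capacity region $\opC(\cN)$ is the closure of the set of achievable tuples. \emph{Alice's capacity} $C(\cN)$ is the largest value of $R_1$ in this region.
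\end{definition}

\section{Related Work}
\label{sec:related}
\subsection{HDW Theorem}
Given pure states $\xi_j$ on $G_jA_j$, consider the output state $\cN(\xi_1\otimes\cdots\otimes\xi_\ell)$ and the nonnegative rate tuples that satisfy
\begin{align}
\sum_{j\in J}R_j\leq I(G_J;B|G_{J^c})\qquad\text{for all nonempty } J\subseteq\{1,\ldots,\ell\}\,.
\label{eq:HDW}
\end{align}
Let $\cR(\cN)$ be the closed convex hull of all such tuples, over all choices of the states. The \emph{$k$-letter region} is $\cR_k(\cN)=\frac1k\cR(\cN^{\otimes k})$. Note that it includes time sharing.

\begin{theorem}[see \cite{HDW} for $\ell=2$, and \cite{Shi} for general $\ell$]
\label{theo:HDW}
The capacity region $\opC(\cN)$ is the closure of $\bigcup_{k\geq1}\cR_k(\cN)$.
\end{theorem}

For two senders, $I(G_1;B|G_2)\leq I(G_1G_2;B)$. Hence, the largest value of $R_1$ in $\cR_k(\cN)$ is
\begin{align}
r_k(\cN)=\frac1k\max_{\xi_1,\xi_2}I(G_1;B^k|G_2)\,,
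\end{align}
where $\xi_j$ is now a pure state on $G_jA_j^k$, and Theorem~\ref{theo:HDW} gives
\begin{align}
C(\cN)=\sup_k r_k(\cN)\,.
\label{eq:Csup}
\end{align}
Thus, $r_k(\cN)<C(\cN)$ implies $\cR_k(\cN)\neq\opC(\cN)$.

\subsection{Additivity}
Without assistance, superadditivity for MACs was found by Czekaj and Horodecki \cite{Czekaj}, and for entanglement-breaking MACs by Grudka and Horodecki \cite{Grudka}. In such constructions, one channel supplies the sender--receiver entanglement that the other can exploit. In the HDW formula, this resource is already free. Superadditivity is also known when the assistance is limited \cite{ZZS}. The recent work of Cheng and Berta \cite{ChengBerta} on assisted communication concerns one sender, whose capacity remains single-letter. Entanglement \emph{between} the senders \cite{Leditzky} is a different resource, and is not allowed here.

The closest model is quantum reading \cite{Pirandola,DasWilde}, where a message is stored in a sequence of channels and retrieved with a probe. For a classically controlled MAC, $r_k$ is a non-adaptive reading rate (see Lemma~\ref{lemm:cc}). Lupo and Pirandola \cite{Lupo} showed that reading rates can be superadditive, and also studied the benefit of an ancilla. The question for the HDW formula is whether a gain survives after each single use is given an arbitrary ancilla and an optimal input distribution.

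\begin{remark}
\label{rem:both}
Neither sender can produce a gain alone. If $\xi_2$ is a product over the uses, then Alice faces a product channel, and the additivity of the assisted capacity applies. Suppose instead that $\xi_1$ is a product, and let $E$ be the environment of the channel. Purity gives $I(G_1;B^k|G_2)=2H(G_1)-I(G_1;E^k)$. As the systems $G_{1,i}$ are independent, $I(G_1;E^k)\geq\sum_iI(G_{1,i};E_i)$. Hence, $I(G_1;B^k|G_2)\leq k\,r_1$ in both cases.
\end{remark}

\subsection{Parameter Estimation}
Our probes come from quantum metrology and are not new. Greenberger--Horne--Zeilinger (GHZ) states add small phases coherently \cite{GLM}, so finitely many uses can perfectly distinguish two unitaries \cite{Acin} or two projective measurements \cite{Ji}. For the same reason, a weak two-body gate that is used repeatedly carries information at a rate linear in its strength \cite{BHLS}. Under dephasing, spin-squeezed states \cite{Kitagawa} attain the best asymptotic precision \cite{Ulam}. The matching bound follows by writing the channel as a classical mixture of fixed channels \cite{DKG}, and finite-size corrections to the Fisher information are studied in \cite{Knysh}. We also use the chain rule of Fang, Fawzi, Renner, and Sutter \cite{FFRS}, who showed that the channel relative entropy is not additive.

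What we add is the consequence for the HDW region, and converse bounds that hold for all $k$-letter inputs of both senders.

\section{Main Results}
\label{sec:main}
All of our examples are classically controlled. For such channels, Alice's rate is a Holevo information.

\begin{lemma}
\label{lemm:cc}
For a classically controlled MAC,
\begin{align}
r_k(\cN)=\frac1k\max_{p,\psi}I(X^k;B^kG_2)\,,
\end{align}
where $X^k\sim p$, the state $\psi$ on $G_2A_2^k$ is pure, and the state of $B^kG_2$ given $X^k=x^k$ is $\cN^{(x^k)}(\psi)$.
\end{lemma}
The lemma is proved in Appendix~\ref{app:cc}.

\subsection{A Qubit Channel with a Random Parameter}
Fix $0<\varphi<\frac\pi2$ and $0<\beta\leq1$. Alice's input is a bit $x\in\{\pm1\}$. At each use, the channel draws a parameter $S\in\{\pm1\}$ and rotates Charlie's qubit by $U_S$, where
\begin{align}
\Pr(S=s\,|\,x)=\frac{1+\beta xs}{2}\,,\qquad U_s=e^{-is\varphi\pZ/2}\,.
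\end{align}
Let $\cN_{\beta,\varphi}$ be the MAC that outputs the rotated qubit. Let $\cM_{\beta,\varphi}$ be the measurement channel that outputs only the result $Y\in\{\pm1\}$ of measuring $\pY$ on it. If Bob could see the parameter, then Alice would have a binary symmetric channel of capacity
\begin{align}
c_\beta=1-h\left(\frac{1+\beta}{2}\right)=\frac{\log e}{2}\beta^2+O(\beta^4)\,.
\label{eq:cbeta}
\end{align}
The noiseless case already refutes the single-letter formula.

\begin{example}
\label{ex:GHZ}
Let $\beta=1$ and $\varphi=\frac\pi8$, so that $S=x$. Since $U_{1}^\dagger U_{-1}=e^{i\varphi\pZ}$, the vectors $U_{\pm1}\ket{\psi}$ have an overlap of at least $\cos\varphi$, for every $\psi$. By Lemma~\ref{lemm:cc}, both channels satisfy
\begin{align}
r_1\leq h\left(\frac{1-\cos\varphi}{2}\right)<0.234\,.
\end{align}
Now, let Alice repeat her bit four times, while Charlie sends $(\ket{0000}-i\ket{1111})/\sqrt2$. Up to a phase, the rotated state is $(\ket{0000}+x\ket{1111})/\sqrt2$. This is an eigenvector of $\pY^{\otimes4}$ with eigenvalue $x$. Hence $Y_1Y_2Y_3Y_4=x$, and $r_4\geq0.25$.
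\end{example}

The effect does not depend on the absence of noise. It occurs at every angle when the signal is weak, and there we can find the capacity.

\begin{theorem}
\label{theo:phase}
Fix $0<\varphi<\frac\pi2$. The following holds for both $\cN_{\beta,\varphi}$ and $\cM_{\beta,\varphi}$.
\begin{enumerate}
\item Alice's capacity satisfies
\begin{align}
\frac{\log e}{2}\beta^2\left(1-\frac{16\,\beta^{2/3}}{\sin^2\varphi}\right)\leq C\leq c_\beta\,.
\label{eq:phaseC}
\end{align}
In particular, $C/c_\beta\to1$ as $\beta\to0$.
\item For every $k\geq1$,
\begin{align}
1-\frac{14}{\sqrt k\,\sin^2\varphi}\;\leq\;\liminf_{\beta\to0}\frac{r_k}{c_\beta}\;\leq\;\limsup_{\beta\to0}\frac{r_k}{c_\beta}\;\leq\;1-\frac{\cos^2\varphi}{400\sqrt k}\,.
\label{eq:phasek}
\end{align}
\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{app:phase}. For achievability, Alice repeats her bit, Charlie sends a spin-squeezed state, and Bob estimates $\sum_iS_i$. The capacity converse replaces the output by the classical parameter sequence. The $k$-letter converse applies an uncertainty relation to the Gram matrix of the possible outputs.

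\begin{remark}
For one sender, the rate of a measurement channel is single-letterized by absorbing the earlier outputs into a classical auxiliary variable, as in \cite{Pereg}. With two senders, conditioning on those outputs makes the inputs dependent. In Example~\ref{ex:GHZ}, once $Y_1,Y_2,Y_3$ are given, Charlie's fourth qubit depends on Alice's bit before it enters the channel. The classical converse avoids this problem by conditioning on the value of Charlie's input, which a qubit does not have.
\end{remark}

\subsection{An Unbounded Gap}
Let $m\geq1$ and $K\geq2$ be integers. For $x\in\mathbb{F}_2^m$, define the $m$-qubit operator $\pZ^x$ by $\pZ^x\ket z=(-1)^{x\cdot z}\ket z$. The measurement channel $\mathcal{W}_{m,K}$ takes $x$ from Alice and $m$ qubits from Charlie. It applies $\exp\left(\frac{i\pi}{2K}\pZ^x\right)$, measures every qubit in the Hadamard basis, and outputs the resulting $m$ bits.

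\begin{theorem}
\label{theo:gap}
We have $C(\mathcal{W}_{m,K})\geq m/K$. On the other hand, for $1\leq k\leq K/2$,
\begin{align}
r_k(\mathcal{W}_{m,K})\leq m\,w_k+\frac{h(w_k)}{k}\,,\qquad\text{where } w_k=\sin^2\frac{\pi k}{2K}\,.
\end{align}
\end{theorem}
The proof is in Appendix~\ref{app:gap}. The code assembles one Bernstein--Vazirani query \cite{BV} from $K$ parallel uses of the channel.

\begin{corollary}
\label{coro:gap}
\mbox{}
\begin{enumerate}
\item For every $k_0\geq1$ and $\varepsilon>0$, there is a two-sender measurement channel such that $r_k\leq\varepsilon$ for all $k\leq k_0$, while $C\geq1/\varepsilon$.
\item The gap can be linear in the number of input qubits: $C(\mathcal{W}_{m,5})-r_1(\mathcal{W}_{m,5})\geq\frac{m}{10}-1$.
\end{enumerate}
\end{corollary}
For the first part, take $m=\lceil K^{3/2}\rceil$ and let $K\to\infty$. Then $C\geq\sqrt K$, whereas $r_k=O(K^{-1/2})$ for each fixed $k$. The second part holds since $\sin^2\frac{\pi}{10}<\frac1{10}$.

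\subsection{A Square-Root Converse}
Although the ratio $C/r_1$ is unbounded, the single-letter rate does constrain the capacity.

\begin{theorem}
\label{theo:sqrt}
For every two-sender quantum MAC,
\begin{align}
C(\cN)\leq4\delta\log|B|+2g(\delta)\,,\qquad\text{where }\delta=\min\left\{1,\sqrt{2\ln2\cdot r_1(\cN)}\right\}.
\end{align}
\end{theorem}
The proof is in Appendix~\ref{app:sqrt}. It uses the telescoping method of Leung and Smith \cite{LeungSmith}.

\begin{remark}
For a fixed output dimension, the theorem gives $C=O(\sqrt{r_1}\log\frac1{r_1})$ as $r_1\to0$. By Theorem~\ref{theo:gap}, the binary-output channels $\mathcal{W}_{1,K}$ have $r_1=O(K^{-2}\log K)$ and $C\geq1/K$. Hence, no bound of the form $C=O(r_1^{a})$ holds with $a>\frac12$.
\end{remark}

\subsection{One Channel for All Block Lengths}
So far, the channel was chosen after $k$. With a third sender, one channel serves for all $k$. Consider the qubit channel
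\begin{align}
\cA(\rho)=(1-\lambda)\left(K_0\rho K_0^\dagger+K_1\rho K_1^\dagger\right)+\lambda\rho\,,
\end{align}
where $K_0=\kb0+\frac1{\sqrt2}\kb1$ and $K_1=\frac1{\sqrt2}\ket0\bra1$ describe amplitude damping, and $\lambda=2^{-40}$. The MAC $\mathcal{T}$ takes a bit $x\in\{0,1\}$ from Alice, a qubit $\rho$ from Charlie, and a bit $u$ from the third sender. Its output consists of a bit and a qubit. If $x=0$, these are $u$ and $\cA(\rho)$. If $x=1$, they are a fresh uniform bit and $\rho$.

\begin{theorem}
\label{theo:fixed}
For every $k\geq1$, the closed convex hull of $\cR_1(\mathcal{T})\cup\cdots\cup\cR_k(\mathcal{T})$ is strictly smaller than $\opC(\mathcal{T})$.
\end{theorem}
The proof is in Appendix~\ref{app:fixed}. The tradeoff between $R_1$ and $R_3$ near $R_3=1$ is governed by the relative entropy between the identity channel and $\cA$. We show that its regularized value is not attained at any finite block length.

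\section{Summary and Discussion}
\label{sec:summary}
The regularization in the HDW theorem cannot be removed, nor can it be truncated at a block length that is independent of the channel. This holds even if one input is a bit, the other is a qubit, and the output is a bit. The gain requires both senders to correlate their inputs over time, although they are independent of each other. Alice repeats a weak signal, and Charlie's entangled probe lets Bob estimate the accumulated parameter. By Lemma~\ref{lemm:cc}, the separations in Theorems~\ref{theo:phase} and~\ref{theo:gap} also apply to non-adaptive quantum reading with an unlimited ancilla.

Our results concern the HDW formula and its finite-letter versions. They do not exclude a single-letter characterization of a different form. Theorem~\ref{theo:fixed} uses three senders, and we do not know whether a fixed finite-dimensional channel with two senders has the same property. The dependence on the dimension in Theorem~\ref{theo:sqrt} is also open: when $r_1$ is of order one, the upper bound is of order $\log|B|$, while Theorem~\ref{theo:gap} attains order $\sqrt{\log|B|}$.

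\appendices

\section{Information Theoretic Tools}
For an ensemble $\{p(x),\omega^x\}$ with average $\bar\omega$, and any state $\sigma$,
\begin{align}
I(X;B)=\sum_xp(x)D(\omega^x\|\bar\omega)\leq\sum_xp(x)D(\omega^x\|\sigma)\,.
\label{eq:radius}
\end{align}
We also use data processing, Pinsker's inequality $D(\rho\|\sigma)\geq\frac{\log e}{2}\norm{\rho-\sigma}_1^2$, and two published results.

\begin{lemma}[see \cite{WinterCont}]
\label{lemm:AFW}
If $\frac12\norm{\rho_{BE}-\sigma_{BE}}_1\leq\delta\leq1$, then $|H(B|E)_\rho-H(B|E)_\sigma|\leq2\delta\log|B|+g(\delta)$.
\end{lemma}

\begin{lemma}[Chain rule \cite{FFRS}]
\label{lemm:chain}
For channels $\mathcal{E},\mathcal{F}$ from $A$ to $B$ and states $\rho_{GA},\sigma_{GA}$,
\begin{align}
D(\mathcal{E}(\rho)\|\mathcal{F}(\sigma))\leq D(\rho\|\sigma)+\lim_{n\to\infty}\frac1n\sup_{\psi}D\left(\mathcal{E}^{\otimes n}(\psi)\|\mathcal{F}^{\otimes n}(\psi)\right),
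\end{align}
where $\psi$ ranges over the pure states of $A^n$ and a reference system.
\end{lemma}

The next two estimates are standard, and we include their short proofs. Inverses are taken on the support.

\begin{lemma}
\label{lemm:quad}
Let $\rho,\sigma$ be states with the same support, such that $\rho\succeq a\sigma$ for some $0<a\leq1$. Then, with $\Delta=\rho-\sigma$,
\begin{align}
D(\rho\|\sigma)\leq\frac{\log e}{2a}\Tr\left[(\Delta\sigma^{-1/2})^2\right].
\end{align}
\end{lemma}
\begin{proof}
Let $\sigma_t=\sigma+t\Delta$ and $f(t)=\ln2\cdot D(\sigma_t\|\sigma)$, so $f(0)=f'(0)=0$. In an eigenbasis of $\sigma_t$, with eigenvalues $\mu_i>0$,
\begin{align}
f''(t)=\sum_{i,j}|\Delta_{ij}|^2\,\frac{\ln\mu_i-\ln\mu_j}{\mu_i-\mu_j}\leq\sum_{i,j}\frac{|\Delta_{ij}|^2}{\sqrt{\mu_i\mu_j}}=\Tr\left[(\Delta\sigma_t^{-1/2})^2\right].
\end{align}
The first quotient is read as $1/\mu_i$ when $\mu_i=\mu_j$, and the inequality compares the logarithmic and geometric means. Since $\sigma_t\succeq a\sigma$, we have $\sigma_t^{-1/2}\preceq(a\sigma)^{-1/2}$. The map $M\mapsto\Tr(\Delta M\Delta M)$ is monotone on positive operators, hence $f''(t)\leq a^{-1}\Tr[(\Delta\sigma^{-1/2})^2]$. Now use $f(1)=\int_0^1(1-t)f''(t)\,dt$.
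\end{proof}

\begin{lemma}
\label{lemm:skew}
Let $\tau$ be a state, and let $L,O$ be Hermitian. The skew information \cite{WY}, $W=\frac12\norm{[\sqrt\tau,L]}_2^2$, satisfies
\begin{align}
\Tr\left[(L\sqrt\tau)^2\right]=\Tr(\tau L^2)-W\,,\qquad |\Tr(\tau[L,O])|^2\leq8W\,\Tr(\tau O^2)\,.
\end{align}
\end{lemma}
\begin{proof}
The identity follows by expanding the norm. Let $M=[\sqrt\tau,L]$. Then $\Tr(\tau[L,O])=\Tr([\tau,L]O)$ and $[\tau,L]=\sqrt\tau M+M\sqrt\tau$. By the Cauchy--Schwarz inequality, this trace has modulus at most $2\norm M_2\norm{O\sqrt\tau}_2$.
\end{proof}

\section{Proof of Lemma~\ref{lemm:cc}}
\label{app:cc}
Let the inputs be $\xi_1$ and $\xi_2=\psi$, and let $X^k$ record the outcome of the channel's measurement of $A_1^k$. The joint state has the form
\begin{align}
\sum_{x^k}p(x^k)\kb{x^k}\otimes\rho^{x^k}_{G_1}\otimes\cN^{(x^k)}(\psi)\,.
\end{align}
Since $G_1$ and $G_2$ are independent, $I(G_1;B^k|G_2)=I(G_1;B^kG_2)$. As $G_1$ can be prepared from $X^k$, this is at most $I(X^k;B^kG_2)$. Equality holds for $\ket{\xi_1}=\sum_{x^k}\sqrt{p(x^k)}\ket{x^k}\ket{x^k}$, since $G_1$ is then a copy of $X^k$. \qed

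\section{Proof of Theorem~\ref{theo:phase}}
\label{app:phase}
By data processing, it suffices to prove the lower bounds for $\cM_{\beta,\varphi}$ and the upper bounds for $\cN_{\beta,\varphi}$.

\subsection{Achievability Proof}
\subsubsection{Probe Construction}
Let $J_X=\sum_{i=1}^k\pX_i$ and $J_Y=\sum_{i=1}^k\pY_i$. Choose the phases of the two eigenvectors of $\pY$ so that $\pX$ exchanges them. Let $\ket{D_j}$ be the normalized uniform superposition of the products of these eigenvectors with exactly $j$ factors of eigenvalue $+1$. Then $J_Y\ket{D_j}=(2j-k)\ket{D_j}$. The operator $J_X$ connects only neighboring values of $j$, with
\begin{align}
2\bra{D_{j+1}}J_X\ket{D_j}=2\sqrt{(j+1)(k-j)}=\sqrt{(k+1)^2-(2j+1-k)^2}\,.
\label{eq:Dicke}
\end{align}
Set $N=\lceil k^{1/4}\rceil$, so that $N\leq k$ and $\sqrt k\leq N^2\leq4\sqrt k$. There are $N$ consecutive integers $j_0+1,\ldots,j_0+N$ that satisfy $|2j-k|\leq N$. Charlie sends
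\begin{align}
\ket\psi=\sum_{t=1}^Na_t\ket{D_{j_0+t}}\,,\qquad a_t=\sqrt{\frac2{N+1}}\,\sin\frac{\pi t}{N+1}\,.
\end{align}
Here $\sum_ta_t^2=1$. Moreover, $a_{t-1}+a_{t+1}=2a_t\cos\frac\pi{N+1}$ with $a_0=a_{N+1}=0$, hence $\sum_ta_ta_{t+1}=\cos\frac\pi{N+1}$. Denote expectations in $\psi$ by $\av\cdot$. By (\ref{eq:Dicke}), $\av{J_X}\geq\sqrt{k^2-N^2}\cos\frac\pi{N+1}$. Therefore,
\begin{align}
\av{J_Y^2}\leq4\sqrt k\,,\qquad\frac{\av{J_X}^2}{k^2}\geq1-\frac{N^2}{k^2}-\frac{\pi^2}{(N+1)^2}\geq1-\frac{14}{\sqrt k}\,.
\label{eq:probe}
\end{align}

\subsubsection{Encoding and Estimation}
Alice draws a uniform $X\in\{\pm1\}$ and repeats it $k$ times. Then $\E S_i=0$, $\E[XS_i]=\beta$, and $\E[S_iS_j]=\beta^2$ for $i\neq j$. Bob estimates $\sum_iS_i$ by
\begin{align}
T=\frac1{\sin\varphi}\sum_{i=1}^kY_i\,.
\end{align}
Given $S^k=s^k$, the outputs are the results of measuring the commuting observables
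\begin{align}
U_{s_i}^\dagger\pY_iU_{s_i}=\cos\varphi\,\pY_i+s_i\sin\varphi\,\pX_i
\end{align}
on $\psi$. It follows that $\E[XT]=\beta\av{J_X}$. Since $Y_i^2=1$,
\begin{align}
\sin^2\varphi\cdot\E T^2=k+\cos^2\varphi\left(\av{J_Y^2}-k\right)+\beta^2\sin^2\varphi\sum_{i\neq j}\av{\pX_i\pX_j}\,.
\end{align}
By (\ref{eq:probe}), this gives $\E T^2\leq k\,(1+4k^{-1/2}\cot^2\varphi+k\beta^2)$.

\subsubsection{Analysis of the Rate}
Pinsker's inequality for the posterior of $X$, followed by the Cauchy--Schwarz inequality, yields
\begin{align}
I(X;T)\geq\frac{\log e}2\,\E\left[\E[X|T]^2\right]\geq\frac{\log e}2\,\frac{(\E[XT])^2}{\E T^2}\,.
\end{align}
We have $\frac{1-a}{1+b}\geq1-a-b$ for $a,b\geq0$, and $14+4\cot^2\varphi\leq14/\sin^2\varphi$. Hence, by Lemma~\ref{lemm:cc} and (\ref{eq:probe}),
\begin{align}
r_k(\cM_{\beta,\varphi})\geq\frac{I(X;T)}k\geq\frac{\log e}2\beta^2\left(1-\frac{14}{\sqrt k\,\sin^2\varphi}-k\beta^2\right).
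\end{align}
Letting $\beta\to0$ proves the lower bound in (\ref{eq:phasek}). For $k=\lceil\beta^{-4/3}\rceil$, we have $k^{-1/2}\leq\beta^{2/3}$ and $k\beta^2\leq2\beta^{2/3}$. Together with (\ref{eq:Csup}), this proves the lower bound in (\ref{eq:phaseC}).

\subsection{Converse Proof for Part 1}
For any probe, the state of $B^kG_2$ can be prepared from $S^k$ alone. Thus $I(X^k;B^kG_2)\leq I(X^k;S^k)\leq kc_\beta$ for every $k$, and $C\leq c_\beta$ by (\ref{eq:Csup}).

\subsection{Converse Proof for Part 2}
Fix $k$, a pure state $\psi$ on $G_2A_2^k$, and a sequence $x^k$. Assume that $\beta<1$.

\subsubsection{Reduction to a Gram Matrix}
Introduce $k$ auxiliary qubits with a basis $\ket{s^k}$, $s^k\in\{\pm1\}^k$, such that $\pZ_i\ket{s^k}=s_i\ket{s^k}$. In the rest of this proof, the Pauli operators act on these qubits. Define
\begin{align}
V\ket{s^k}=2^{-k/2}\,(U_{s_1}\otimes\cdots\otimes U_{s_k})\ket\psi\,,\qquad\sigma=VV^\dagger\,,\qquad\tau=V^\dagger V\,.
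\end{align}
Both $\sigma$ and $\tau$ are states that do not depend on $x^k$. The output state given $x^k$ is
\begin{align}
\omega=VFV^\dagger\,,\qquad F=\prod_{i=1}^k(\id+\beta x_i\pZ_i)\succeq(1-\beta)^k\,\id\,.
\end{align}
Since $V^\dagger\sigma^{-1/2}V=\sqrt\tau$, Lemma~\ref{lemm:quad} gives
\begin{align}
D(\omega\|\sigma)\leq\frac{\log e}{2(1-\beta)^k}\Tr\left[\left((F-\id)\sqrt\tau\right)^2\right].
\end{align}
Let $L=\sum_ix_i\pZ_i$. Then $F-\id=\beta L+O(\beta^2)$ in operator norm. The diagonal of $\tau$ is uniform, so $\Tr(\tau L^2)=k$. By Lemma~\ref{lemm:skew},
\begin{align}
D(\omega\|\sigma)\leq\frac{\log e}2\beta^2(k-W)+O(\beta^3)\,,\qquad W=\frac12\norm{[\sqrt\tau,L]}_2^2\,,
\label{eq:DW}
\end{align}
as $\beta\to0$, where the implied constants depend only on $k$. We claim that
\begin{align}
W\geq\frac{\sqrt k\,\cos^2\varphi}{400}
\label{eq:Wbound}
\end{align}
for all $\psi$ and $x^k$. The upper bound in (\ref{eq:phasek}) then follows from (\ref{eq:cbeta}), (\ref{eq:radius}), (\ref{eq:DW}), and Lemma~\ref{lemm:cc}.

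\subsubsection{Bound on the Skew Information}
Let $\nu(z^k)$, $z^k\in\{\pm1\}^k$, be the distribution obtained by measuring the qubits $A_2^k$ of $\psi$ in the computational basis. Then
\begin{align}
\tau=\sum_{z^k}\nu(z^k)\kb{v_{z^k}}\,,\qquad\ket{v_{z^k}}=\bigotimes_{i=1}^k\frac{e^{i\varphi z_i/2}\ket{+1}+e^{-i\varphi z_i/2}\ket{-1}}{\sqrt2}\,.
\end{align}
Thus, $\tau$ is a mixture of product states, in each of which every $\pX_i$ has mean $\cos\varphi$. Put
\begin{align}
P=\sum_i(\pX_i-\cos\varphi)\,,\qquad Q=\sum_ix_i\pY_i\,,\qquad q=\Tr(\tau Q^2)\,.
\end{align}
In each $v_{z^k}$, the operator $P$ has mean zero and variance $k\sin^2\varphi$. The Pauli relations give
\begin{align}
[L,P]=2iQ\,,\qquad[L,Q]=-2i(P+k\cos\varphi)\,.
\label{eq:comm}
\end{align}

Suppose first that $q\leq2k^{3/2}$. Lemma~\ref{lemm:skew} with $O=Q$ gives $4k^2\cos^2\varphi\leq8Wq$. Hence $W\geq\frac14\sqrt k\cos^2\varphi$.

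Suppose now that $q>2k^{3/2}$, so in particular $q>2k$. Take $O=\frac12(PQ+QP)$. By (\ref{eq:comm}), $[L,O]=2i\,(Q^2-P^2-kP\cos\varphi)$, and therefore
\begin{align}
|\Tr(\tau[L,O])|=2(q-k\sin^2\varphi)\geq q\,.
\label{eq:signal}
\end{align}
To bound $\Tr(\tau O^2)$, fix $v=v_{z^k}$, and let $\mu=\bra vQ\ket v$ and $Q'=Q-\mu$. Then
\begin{align}
O\ket v=\mu P\ket v+\tfrac12(PQ'+Q'P)\ket v\,.
\end{align}
Each of $P$ and $Q'$ is a sum of $k$ single-qubit operators with norm at most $2$ and mean zero in $v$. Expand $\bra vQ'PPQ'\ket v$ over four qubit indices. As $v$ is a product state, a term vanishes if some index occurs exactly once. At most $3k^2$ terms remain, each of modulus at most $16$. Thus $\norm{PQ'\ket v}^2\leq48k^2$, and the same holds for $Q'P$. It follows that $\norm{O\ket v}^2\leq2k\mu^2+96k^2$. The average of $\mu^2$ under $\nu$ is at most $q$, so
\begin{align}
\Tr(\tau O^2)\leq2kq+96k^2\leq50kq\,.
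\label{eq:noise}
\end{align}
By (\ref{eq:signal}), (\ref{eq:noise}), and Lemma~\ref{lemm:skew}, $W\geq q/(400k)\geq\sqrt k/400$. This proves (\ref{eq:Wbound}) in both cases. \qed

\section{Proof of Theorem~\ref{theo:gap}}
\label{app:gap}
\subsection{Achievability Proof}
Alice repeats a uniform $x\in\mathbb{F}_2^m$ over $K$ uses, and Charlie sends $2^{-m/2}\sum_z\ket z^{\otimes K}$. Before the measurement, the state is
\begin{align}
2^{-m/2}\sum_z\exp\left(\frac{i\pi}2(-1)^{x\cdot z}\right)\ket z^{\otimes K}=i\,2^{-m/2}\sum_z(-1)^{x\cdot z}\ket z^{\otimes K}\,.
\end{align}
The amplitude of the outputs $y_1,\ldots,y_K\in\mathbb{F}_2^m$ is proportional to $\sum_z(-1)^{(x+y_1+\cdots+y_K)\cdot z}$. It vanishes unless $y_1+\cdots+y_K=x$. Hence, Bob recovers $m$ bits from $K$ uses without error.

\subsection{Converse Proof}
Omitting the measurement can only increase $r_k$. For a pure probe $\psi$, the output given $x^k$ is then the pure state
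\begin{align}
\ket{\psi_{x^k}}=\exp\Big(\frac{i\pi}{2K}\sum_{j=1}^k\pZ^{x_j}_j\Big)\ket\psi\,,
\end{align}
where $\pZ_j^{x_j}$ acts on the $j$th input. By Lemma~\ref{lemm:cc}, it suffices to bound the entropy of any mixture $\bar\omega$ of these states.

The sum in the exponent has its spectrum in $[-k,k]$, so $\mathrm{Re}\,\langle\psi|\psi_{x^k}\rangle\geq\cos\frac{\pi k}{2K}$. Hence, $w=1-\bra\psi\bar\omega\ket\psi$ satisfies $w\leq w_k\leq\frac12$. Pinching with the projectors $\psi$ and $\id-\psi$ does not decrease the entropy. The second block has trace $w$ and rank at most $2^{km}$, the number of sequences $x^k$. Therefore,
\begin{align}
H(\bar\omega)\leq h(w)+wkm\leq h(w_k)+w_kkm\,.
\end{align}
Dividing by $k$ completes the proof. \qed

\section{Proof of Theorem~\ref{theo:sqrt}}
\label{app:sqrt}
Let $\cN_0$ be the MAC that resets Alice's input to $\ket0$ and then applies $\cN$. We first show that
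\begin{align}
\tfrac12\norm{(\cN-\cN_0)(\xi_1\otimes\xi_2)}_1\leq\delta
\label{eq:close}
\end{align}
for all pure states $\xi_j$ on $E_jA_j$, with arbitrary reference systems $E_j$. Let $T$ be a uniform bit. Reset $A_1$ if $T=1$, and then apply $\cN$. As $T$ is independent of $E_1$,
\begin{align}
I(T;E_1E_2B)=I(T;E_2B|E_1)\leq I(TE_1;E_2B)\leq r_1(\cN)\,.
\end{align}
The last step follows by data processing, after purifying the input state on $TE_1A_1$. If $\delta'$ denotes the left side of (\ref{eq:close}), then both conditional output states differ from their average by $\delta'$ in trace norm. Pinsker's inequality gives $\frac{\log e}2\delta'^2\leq r_1(\cN)$, which proves (\ref{eq:close}).

Now, fix pure inputs on $G_1A_1^k$ and $G_2A_2^k$. Let $\omega_i$ be the output when $\cN$ acts in the first $i$ uses and $\cN_0$ in the others. Apply (\ref{eq:close}) to use $i$, with $E_j$ consisting of $G_j$ and the other inputs of sender $j$, and then apply the remaining channels. This shows that $\frac12\norm{\omega_i-\omega_{i-1}}_1\leq\delta$.

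The states $\omega_i$ and $\omega_{i-1}$ agree once $B_i$ is traced out. Thus, for $G=G_2$ or $G=G_1G_2$, their values of $H(B^k|G)$ differ by the change in the entropy of $B_i$ conditioned on $G$ and the other outputs. By Lemma~\ref{lemm:AFW}, this is at most $2\delta\log|B|+g(\delta)$. Hence,
\begin{align}
I(G_1;B^k|G_2)=H(B^k|G_2)-H(B^k|G_1G_2)
\end{align}
changes by at most $4\delta\log|B|+2g(\delta)$ in each of the $k$ steps. It is zero for $\omega_0$. The theorem follows from (\ref{eq:Csup}). \qed

\section{Proof of Theorem~\ref{theo:fixed}}
\label{app:fixed}
\subsection{A Relative Entropy That Is Not Attained}
Define
\begin{align}
d_j=\sup_\psi D\left(\psi\,\|\,\cA^{\otimes j}(\psi)\right),
\end{align}
where $\psi$ is a pure state of $j$ input qubits and $j$ reference qubits. By purification and data processing, allowing mixed states or larger references does not increase $d_j$. Since $\cA^{\otimes j}(\psi)\succeq\lambda^j\psi$, we have $d_j\leq40j$. The sequence is superadditive, so $d_j/j$ converges to $d_\infty=\sup_jd_j/j$.

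\begin{lemma}
\label{lemm:strict}
We have $d_1>1$. For every $j\geq1$, the supremum defining $d_j$ is attained, and $d_j<j\,d_\infty$.
\end{lemma}
\begin{proof}
Let $\ket\Phi=(\ket{00}+\ket{11})/\sqrt2$ and $\ket v=(\ket{00}-\sqrt2\ket{11})/\sqrt3$. The vector $v$ is orthogonal to $K_0\ket\Phi$ and $K_1\ket\Phi$. Hence, the test $\kb v$ has probability $w=(\sqrt2-1)^2/6>\frac1{36}$ in $\Phi$, and probability $\lambda w$ in $\cA(\Phi)$. By data processing,
\begin{align}
d_1\geq w\log\frac1\lambda+(1-w)\log(1-w)\geq w\,(40-\log e)>1\,.
\end{align}

Next, write $\omega=\cA^{\otimes j}(\psi)$. For $\eta>0$, the function $-\bra\psi\log(\omega+\eta\id)\ket\psi$ is continuous in $\psi$. Since $\psi\preceq\lambda^{-j}\omega$, it differs from $D(\psi\|\omega)$ by at most
\begin{align}
\lambda^{-j}\,\Tr\left[\omega\log(\id+\eta\,\omega^{-1})\right]\leq(4/\lambda)^j\,\eta\log e\,.
\end{align}
So $D(\psi\|\omega)$ is a uniform limit of continuous functions, and it has a maximizer. Fix such a maximizer $\psi$.

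We claim that $\psi$ is not an eigenvector of $\omega$. Expand $\bra\psi\omega\ket\psi$ in Kraus operators, and keep only the tensor products of $K_0$ and $\id$. Their weights sum to one, and each product is at least $2^{-j/2}\id$. Hence $\bra\psi\omega\ket\psi\geq2^{-j}$. If $\psi$ were an eigenvector, we would have $d_j=-\log\bra\psi\omega\ket\psi\leq j$, contradicting $d_j\geq jd_1>j$.

Let $\Lambda=-\log\omega$ on the support of $\omega$, which contains $\psi$. By the claim, this support contains a unit vector $\chi\perp\psi$ such that $b=\bra\chi\Lambda\ket\psi>0$. For small $t>0$, let
\begin{align}
\ket{\psi_t}=\sqrt{1-t^2}\,\ket\psi+t\ket\chi\,,\qquad\sigma_t=(1-t^2)\psi+t^2\chi\,.
\end{align}
Then $D(\psi_t\|\sigma_t)=h(t^2)$. Furthermore, $\cA^{\otimes j}(\sigma_t)\preceq\omega+t^2\id$. The logarithm is operator monotone, and $\psi_t$ lies in the support of $\omega$, so
\begin{align}
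D\left(\psi_t\|\cA^{\otimes j}(\sigma_t)\right)\geq-\bra{\psi_t}\log(\omega+t^2\id)\ket{\psi_t}=d_j+2bt+O(t^2)\,.
\end{align}
Apply Lemma~\ref{lemm:chain} with $\mathcal{E}$ the identity channel and $\mathcal{F}=\cA^{\otimes j}$. It gives
\begin{align}
j\,d_\infty\geq d_j+2bt-h(t^2)+O(t^2)\,.
\end{align}
Since $h(t^2)=o(t)$, the right side exceeds $d_j$ for small $t$.
\end{proof}

Fix $k$, and let $\bar d=\max_{j\leq k}d_j/j$. By Lemma~\ref{lemm:strict}, $1<\bar d<d_\infty$.

\subsection{Converse Proof for at Most $k$ Letters}
We show that for $n\leq k$, every point of $\cR_n(\mathcal{T})$ satisfies
\begin{align}
R_1\leq\bar d\,(1-R_3)\,.
\label{eq:halfspace}
\end{align}
This defines a closed half-space, so it then also contains the closed convex hull in the theorem.

Fix the three input states, with $\xi_2=\psi$. Let $X^n$ and $U^n$ be the independent classical inputs read by the channel. Denote the Hamming weight by $|x^n|$, and let $a=\E|X^n|/n$. As in Appendix~\ref{app:cc}, the systems $G_1$ and $G_3$ can be prepared from $X^n$ and $U^n$, respectively. Hence, (\ref{eq:HDW}) implies
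\begin{align}
nR_3&\leq I(U^n;B^nG_2|X^n)\leq n(1-a)\,,\label{eq:R3}\\
n(R_1+R_3)&\leq I(X^nU^n;B^nG_2)\,.\label{eq:R13}
\end{align}
The second inequality in (\ref{eq:R3}) holds because the output depends on $U_i$ only when $X_i=0$.

Apply (\ref{eq:radius}) to (\ref{eq:R13}), with $\sigma$ the product of $n$ uniform bits and $\cA^{\otimes n}(\psi)$. Given $(x^n,u^n)$, the output bits contribute $n-|x^n|$ to the relative entropy. For the quantum part, let $\rho$ be the state obtained from $\psi$ by applying $\cA$ wherever $x_i=0$. This part contributes $D(\rho\|\cA^{\otimes|x^n|}(\rho))\leq\bar d\,|x^n|$, where $\cA$ now acts on the remaining positions. Therefore,
\begin{align}
R_1+R_3\leq1+(\bar d-1)a\leq1+(\bar d-1)(1-R_3)\,,
\end{align}
by (\ref{eq:R3}) and $\bar d>1$. This is (\ref{eq:halfspace}).

\subsection{Achievability Proof}
Choose $n$ such that $d_n/n>\bar d$. Let Charlie use a state $\psi$ that attains $d_n$, and put $\omega=\cA^{\otimes n}(\psi)$. Let $U^n$ be uniform. Let $X^n$ be all ones with probability $a$, and all zeros otherwise. Take $G_1$ and $G_3$ to be copies of these inputs, as in Appendix~\ref{app:cc}. By the chain rule and the independence of the inputs, the rates
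\begin{align}
R_1=\frac1nI(X^n;B^n|G_2)\,,\qquad R_2=0\,,\qquad R_3=\frac1nI(U^n;B^n|X^nG_2)=1-a
\end{align}
belong to $\cR_n(\mathcal{T})$, and thus to $\opC(\mathcal{T})$. Discarding the output bits and keeping one term of the equality in (\ref{eq:radius}), we obtain
\begin{align}
\frac{R_1}{1-R_3}\geq\frac1nD\left(\psi\,\|\,(1-a)\omega+a\psi\right).
\end{align}
As $\psi$ lies in the support of $\omega$, the right side tends to $d_n/n>\bar d$ when $a\to0$. For small $a>0$, this point of the capacity region violates (\ref{eq:halfspace}). \qed

\begin{thebibliography}{99}
\bibitem{Ahlswede} R. Ahlswede, ``Multi-way communication channels,'' in \emph{Proc. 2nd Int. Symp. Inf. Theory}, 1971.
\bibitem{Liao} H. Liao, ``Multiple access channels,'' Ph.D. dissertation, Univ. of Hawaii, 1972.
\bibitem{WinterMAC} A. Winter, ``The capacity of the quantum multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 47, 2001.
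\bibitem{Hastings} M. B. Hastings, ``Superadditivity of communication capacity using entangled inputs,'' \emph{Nature Physics}, vol. 5, 2009.
\bibitem{Wang} J. Wang, ``Unbounded Holevo additivity gaps in finite dimensions,'' arXiv:2609.18222, 2026.
\bibitem{BSST} C. H. Bennett, P. W. Shor, J. A. Smolin, and A. V. Thapliyal, ``Entanglement-assisted capacity of a quantum channel and the reverse Shannon theorem,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, 2002.
\bibitem{HDW} M.-H. Hsieh, I. Devetak, and A. Winter, ``Entanglement-assisted capacity of quantum multiple-access channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{XuWilde} S. C. Xu and M. M. Wilde, ``Sequential, successive, and simultaneous decoders for entanglement-assisted classical communication,'' \emph{Quantum Inf. Process.}, vol. 12, 2013.
\bibitem{Shi} H. Shi, M.-H. Hsieh, S. Guha, Z. Zhang, and Q. Zhuang, ``Entanglement-assisted capacity regions and protocol designs for quantum multiple-access channels,'' \emph{npj Quantum Inf.}, vol. 7, 2021.
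\bibitem{ShenBloch} Y.-C. Shen and M. R. Bloch, ``Entanglement-assisted bosonic MAC: Achievable rates and covert communication,'' arXiv:2601.21869, 2026.
\bibitem{Pereg} U. Pereg, ``Communication over quantum channels with parameter estimation,'' arXiv:2001.00836, 2020.
\bibitem{Czekaj} L. Czekaj and P. Horodecki, ``Purely quantum superadditivity of classical capacities of quantum multiple access channels,'' \emph{Phys. Rev. Lett.}, vol. 102, 2009.
\bibitem{Grudka} A. Grudka and P. Horodecki, ``Nonadditivity of quantum and classical capacities for entanglement breaking multiple-access channels and the butterfly network,'' \emph{Phys. Rev. A}, vol. 81, 2010.
\bibitem{ZZS} E. Y. Zhu, Q. Zhuang, and P. W. Shor, ``Superadditivity of the classical capacity with limited entanglement assistance,'' \emph{Phys. Rev. Lett.}, vol. 119, 2017.
\bibitem{ChengBerta} H.-C. Cheng and M. Berta, ``Superadditivity for entanglement-assisted communication,'' arXiv:2607.15151, 2026.
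\bibitem{Leditzky} F. Leditzky, M. A. Alhejji, J. Levin, and G. Smith, ``Playing games with multiple access channels,'' \emph{Nature Commun.}, vol. 11, 2020.
\bibitem{Pirandola} S. Pirandola, C. Lupo, V. Giovannetti, S. Mancini, and S. L. Braunstein, ``Quantum reading capacity,'' \emph{New J. Phys.}, vol. 13, 2011.
\bibitem{DasWilde} S. Das and M. M. Wilde, ``Quantum reading capacity: General definition and bounds,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.
\bibitem{Lupo} C. Lupo and S. Pirandola, ``Super-additivity and entanglement assistance in quantum reading,'' \emph{Quantum Inf. Comput.}, vol. 17, 2017.
\bibitem{GLM} V. Giovannetti, S. Lloyd, and L. Maccone, ``Quantum metrology,'' \emph{Phys. Rev. Lett.}, vol. 96, 2006.
\bibitem{Acin} A. Ac\'in, ``Statistical distinguishability between unitary operations,'' \emph{Phys. Rev. Lett.}, vol. 87, 2001.
\bibitem{Ji} Z. Ji, Y. Feng, R. Duan, and M. Ying, ``Identification and distance measures of measurement apparatus,'' \emph{Phys. Rev. Lett.}, vol. 96, 2006.
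\bibitem{BHLS} C. H. Bennett, A. W. Harrow, D. W. Leung, and J. A. Smolin, ``On the capacities of bipartite Hamiltonians and unitary gates,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, 2003.
\bibitem{Kitagawa} M. Kitagawa and M. Ueda, ``Squeezed spin states,'' \emph{Phys. Rev. A}, vol. 47, 1993.
\bibitem{Ulam} D. Ulam-Orgikh and M. Kitagawa, ``Spin squeezing and decoherence limit in Ramsey spectroscopy,'' \emph{Phys. Rev. A}, vol. 64, 2001.
\bibitem{DKG} R. Demkowicz-Dobrza\'nski, J. Ko{\l}ody\'nski, and M. Gu\c{t}\u{a}, ``The elusive Heisenberg limit in quantum-enhanced metrology,'' \emph{Nature Commun.}, vol. 3, 2012.
\bibitem{Knysh} S. I. Knysh, E. H. Chen, and G. A. Durkin, ``True limits to precision via unique quantum probe,'' arXiv:1402.0495, 2014.
\bibitem{FFRS} K. Fang, O. Fawzi, R. Renner, and D. Sutter, ``Chain rule for the quantum relative entropy,'' \emph{Phys. Rev. Lett.}, vol. 124, 2020.
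\bibitem{BV} E. Bernstein and U. Vazirani, ``Quantum complexity theory,'' \emph{SIAM J. Comput.}, vol. 26, 1997.
\bibitem{LeungSmith} D. Leung and G. Smith, ``Continuity of quantum channel capacities,'' \emph{Commun. Math. Phys.}, vol. 292, 2009.
\bibitem{WinterCont} A. Winter, ``Tight uniform continuity bounds for quantum entropies: Conditional entropy, relative entropy distance and energy constraints,'' \emph{Commun. Math. Phys.}, vol. 347, 2016.
\bibitem{WY} E. P. Wigner and M. M. Yanase, ``Information contents of distributions,'' \emph{Proc. Natl. Acad. Sci. USA}, vol. 49, 1963.
\end{thebibliography}

\end{document}
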